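# The Price of the Oracle Property, or Hodges' Estimator Pays for One Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the maximal risk of an estimator with the oracle property can be. Leeb and Pötscher (2008) showed that this risk diverges for unbounded losses when the number of regressors is fixed. We prove a converse for the normal linear model. It holds for every design, every finite family of candidate models and every family of squared seminorm losses. The least attainable maximal risk is governed by the error of a single test of the smallest model, and the search among the other models adds nothing to first order. This remains true down to the weakest signal strength at which consistent selection is possible, up to a factor $1+o(1)$. With $k$ regressors, the least attainable inflation of the mean squared error of the worst linear contrast is of exact order $\sqrt k$, and we find the constant. For the SCAD estimator in an orthogonal design the inflation is at least $(2-o(1))k\log k$.

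*AMS Subject Classifications*: Primary 62J07, 62C20; secondary 62F03, 62J05

*Key words and phrases*: oracle property, sparsity, Hodges' estimator, maximal risk, signal detection, Gaussian isoperimetry, SCAD

## 1 Introduction

An estimator has the oracle property of Fan and Li (2001) if it behaves asymptotically like the least squares estimator in the unknown true submodel. The property has been extended to a growing number of regressors (Fan and Peng (2004)). It is often proved in the strong form that the two estimators coincide with high probability (Fan, Xue and Zou (2014)). Leeb and Pötscher (2008) showed that it has a price: in fixed dimension, the maximal risk of every sparse estimator tends to the supremum of the loss. See also Yang (2005) and Wu and Zhou (2019).

That theorem does not say how large the price has to be. It therefore cannot separate the part of the poor performance of SCAD that is due to the oracle property from the part that is due to SCAD. For a single restricted model, quantitative trade-offs are given by Bickel (1983, 1984), Brown and Low (1996), Duchi and Ruan (2018), and Armstrong, Kline and Sun (2025). For many models, the familiar risk bounds contain a penalty for the search (Foster and George (1994)). We know of no earlier result that identifies the least attainable risk for general designs, model families and losses.

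We show that the price is that of one test. An estimator that is usually zero when $\theta=0$ provides a test of this hypothesis, and it suffers a loss whenever the test misses an alternative. Minimizing the resulting bound over all tests gives a number $T$. This is the argument of Leeb and Pötscher with contiguity replaced by optimal testing. Our contribution is to prove that this bound, which looks at only one point of one model, can be attained by an estimator that imitates the oracle on all models at once.

For a single submodel a pre-test estimator would do (Judge and Bock (1978)). The difficulty is that the model to be tested is chosen from the data, out of perhaps $2^k$ candidates, and the same data are then used to test and to estimate. Testing all models simultaneously, as Baraud (2004) does for confidence balls, requires splitting the level among them, which loses the sharp bound. Instead, we turn an arbitrary consistent selection procedure into one whose decision regions are far apart, at a vanishing cost in signal strength. Gaussian isoperimetry then shows that at *every* parameter value, including those where selection is hopeless, at most one model has an appreciable chance of being accepted.

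Several ingredients are borrowed. The Lipschitz bound behind the smoothing is the one used by Cohen, Rosenfeld and Kolter (2019). Averaging also stabilizes model selection, in a different sense, in Adrian, Soloff and Willett (2024). Isoperimetry is applied to decision regions by Fawzi, Fawzi and Fawzi (2018), and entropy is used to bound selection bias by Russo and Zou (2016). The evaluations of $T$ use standard methods of signal detection (Ingster and Suslina (2003)).

Section 2 contains the theorem and its proof. Section 3 computes the price for four families of losses and compares it with the risk of SCAD.

## 2 Best Attainable Risk Behavior of Sparse Estimators

Let $y=X\theta+\epsilon$, where $X$ is a nonstochastic $n\times k$ matrix of rank $k<n$ and $\epsilon\sim N(0,I_n)$. Put $\mu=(X'X)^{1/2}\theta$ and
$$Y=(X'X)^{1/2}\hat\theta_{LS}=\mu+Z,\qquad Z\sim N(0,I_k).$$
We represent an estimator $\hat\theta$ by $\delta=(X'X)^{1/2}\hat\theta$. The residual vector is independent of $Y$ and has a known, atomless distribution. Hence every randomized procedure based on $Y$ can be realized as a function of $y$. We write $\Phi$ for the standard normal distribution function and $|\cdot|$ for the Euclidean norm.

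The candidate models form a finite family of linear subspaces $V_M$ of $\mathbb R^k$. One of them, $V_0$, is contained in all the others. Thus $V_0=\{0\}$ if every regressor may be dropped, while otherwise $V_0$ corresponds to the regressors that are always kept. If $\Pi_M$ is the orthogonal projection on $V_M$, the restricted least squares estimator is $\Pi_MY$.

Let $\Theta=(\Theta_M)_M$ be a collection of sets $\Theta_M\subseteq V_M$ with $0\in\Theta_0$. Typically $\Theta_M$ consists of the parameters with support $M$ whose nonzero coefficients are not too small. We say that $\delta$ has the *oracle property on $\Theta$ at level $\alpha$* if
$$P_\mu(\delta=\Pi_MY)\ge1-\alpha\qquad\text{for all }M\text{ and all }\mu\in\Theta_M .$$
This is possible only if the true model can be found. Call $\Theta$ *$\gamma$-selectable* if some procedure $\hat M$ satisfies $P_\mu(\hat M=M)\ge1-\gamma$ for all $M$ and all $\mu\in\Theta_M$. Nothing else will be assumed about $\hat M$. We write $\tau\Theta=(\tau\Theta_M)_M$.

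Let $\mathcal L$ be a family of seminorms, normalized so that $\sup_{N\in\mathcal L}EN(Z)^2=1$, and define
$$R(\delta)=\sup_{N\in\mathcal L}\ \sup_{\mu\in\mathbb R^k}E_\mu N(\delta-\mu)^2 .$$
Least squares has $R(Y)=1$, and no estimator does better (van der Vaart (1998), Proposition 8.6). Put $\bar N=\sup_{N\in\mathcal L}N$, $\ell_N=\max_{|x|=1}N(x)$ and $\ell=\ell_{\bar N}$. Since $N(x)\ge|a'x|$ for some $a$ with $|a|=\ell_N$, we have $\ell\le1$.

The price of the oracle property will be
$$T(\alpha)=\inf_{\varphi}\ \sup_{b\perp V_0}\ \bar N(b)^2\,E_b\varphi(Y),\tag{1}$$
where $\varphi:\mathbb R^k\to[0,1]$ ranges over measurable functions with $E_0\varphi(Y)\ge1-\alpha$. Here $\varphi$ is the acceptance probability of a test of $\mu=0$. Taking for $\varphi$ the indicator of a ball shows that $T(\alpha)$ is finite, and the infimum is attained by weak* compactness. Note that (1) involves neither $\Theta$ nor any model other than $V_0$.

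**Theorem 2.1.** *Let $0<\alpha\le1/4$ and $T=T(\alpha)$.*

*(a) If $P_0(\bar N(\delta-\Pi_0Y)\le\Delta)\ge1-\alpha$ for some $\Delta\ge0$, then $R(\delta)^{1/2}\ge T^{1/2}-1-\Delta$. If $V_0=\{0\}$ and $P_0(\delta=0)\ge1-\alpha$, then $R(\delta)\ge T$.*

*(b) Let $\Theta$ be $\gamma$-selectable, where $\gamma=\Phi(-\lambda)^2$ and $\lambda\ge2$. Choose $\tau>1$ such that $\rho^2:=\lambda^2(\tau^2-1)\ge2$, and put*
$$\varepsilon=352\,\lambda^2\rho^2e^{-\rho^2/2}.$$
*Then there is an estimator $\delta^*$ with the oracle property on $\tau\Theta$ at level $\alpha+2\sqrt\gamma$ such that, for every $\mu\in\mathbb R^k$ and every seminorm $N\le\bar N$,*
$$\big(E_\mu N(\delta^*-\mu)^2\big)^{1/2}\le EN(Z)+\sqrt{(1+\varepsilon)T}+4\ell_N .\tag{2}$$
*If $N^2$ is a quadratic form, then also*
$$E_\mu N(\delta^*-\mu)^2\le EN(Z)^2+\big(\sqrt{(1+\varepsilon)T}+4\ell_N\big)^2 .\tag{3}$$

The constants do not depend on the dimension, the design or the number of models. In the following corollary all of these may vary along a sequence, as may $\mathcal L$, $\Theta$ and $\alpha$. Let $R^*(\alpha,\Theta)$ be the infimum of $R(\delta)$ over the estimators with the oracle property on $\Theta$ at level $\alpha$.

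**Corollary 2.2.** *Suppose that $0<\alpha\le1/4$, that $\Theta$ is $\gamma$-selectable with $\gamma>0$, and that $\sqrt\gamma\,\alpha^{-1}\log(1/\alpha)\to0$. Then there is a sequence $\tau\to1$ such that*
$$\max\{1,\ T^{1/2}-1\}\ \le\ R^*(\alpha,\tau\Theta)^{1/2}\ \le\ 1+(1+o(1))T^{1/2}+4\ell .$$
*In particular, $R^*(\alpha,\tau\Theta)$ is always of exact order $1+T$, and*
$$R^*(\alpha,\tau\Theta)/T\to1\qquad\text{whenever }T\to\infty .$$

For fixed $\alpha$ the hypothesis is just that some procedure selects consistently on $\Theta$. Whatever the critical signal strength of a design may be, optimal maximal risk is therefore available at $1+o(1)$ times that strength.

For a simple example, consider all-subset selection by thresholding the full-model $t$-statistics at $t$. The parameters whose nonzero coefficients exceed $2t$ standard errors are then $2k\Phi(-t)$-selectable. If $k$ is fixed and $X'X/n\to Q>0$, take $t=n^{1/4}$. Every fixed $\theta$ then eventually belongs to $\tau\Theta$. If $\alpha\to0$ with $\log(1/\alpha)=o(\sqrt n)$, the resulting estimator is sparse in the sense of Leeb and Pötscher (2008).

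The proof uses two facts about the measure $P_\mu=N(\mu,I_k)$ (Ledoux (2001), Chapter 2).

- *Isoperimetry.* The open $\rho$-neighborhood of a Borel set of measure $a$ has measure at least $\Phi(\Phi^{-1}(a)+\rho)$.
- *Concentration.* An $L$-Lipschitz function exceeds its mean by $s$ or more with probability at most $\exp(-s^2/(2L^2))$.

**Proof of Theorem 2.1:** (a) Let $A$ be the event in the hypothesis. The function $\varphi(Y)=P(A\mid Y)$ does not depend on $\mu$ and competes in (1). If $\mu=b\perp V_0$, then
$$\delta-b=-b+\Pi_0Z+(\delta-\Pi_0Y).$$
By Jensen's inequality, $EN(\Pi_0Z)^2\le EN(Z)^2\le1$ for $N\in\mathcal L$. Minkowski's inequality on $A$ therefore gives
$$N(b)\,(E_b\varphi)^{1/2}\le R(\delta)^{1/2}+1+\Delta .$$
Now take suprema over $N$ and $b$. In the second case the loss on $\{\delta=0\}$ equals $N(b)^2$, so the terms $1$ and $\Delta$ do not arise.

(b) Let $Z'$ be an independent copy of $Z$. For measurable $g:\mathbb R^k\to[0,1]$ and $\tau>1$ define
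$$S_\tau g(x)=Eg\big(x/\tau+(1-\tau^{-2})^{1/2}Z'\big).$$
Rescaling and adding noise together preserve the covariance matrix of $Y$. Hence
$$E_\mu S_\tau g(Y)=E_{\mu/\tau}\,g(Y).\tag{4}$$
Apply the Neyman–Pearson lemma to the normal laws with means $x/\tau$ and $x'/\tau$ and covariance $(1-\tau^{-2})I_k$. Unless $S_\tau g$ is identically $0$ or identically $1$, it gives
$$\big|\Phi^{-1}(S_\tau g(x))-\Phi^{-1}(S_\tau g(x'))\big|\le(\tau^2-1)^{-1/2}|x-x'| .\tag{5}$$
In all cases, $S_\tau g$ is Lipschitz with constant $(2\pi(\tau^2-1))^{-1/2}$. We also use the bound
$$\log(1/\Phi(-x))\le3x^2\qquad(x\ge1),\tag{6}$$
which follows from $\Phi(-x)\ge(2\pi)^{-1/2}e^{-(x+1)^2/2}$.

*Step 1: Separating the decision regions.* Let $g_M(Y)=P(\hat M=M\mid Y)$ and $f_M=S_\tau g_M$, and define
$$A_M=\{x:\ f_M(x)\ge\Phi(\lambda)\}.$$
Since $\sum_Mf_M=1$, we have $f_M\le\Phi(-\lambda)$ on $A_{M'}$ for $M'\ne M$. By (5), the sets $A_M$ are at mutual distance at least $2\lambda(\tau^2-1)^{1/2}=2\rho$. If $\mu\in\tau\Theta_M$, then $E_\mu(1-f_M(Y))\le\gamma$ by (4). Markov's inequality gives
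$$P_\mu(Y\notin A_M)\le\gamma/\Phi(-\lambda)=\sqrt\gamma .\tag{7}$$

*Step 2: At most one region matters.* Fix any $\mu\in\mathbb R^k$. Put $a_M=P_\mu(Y\in A_M)$, and let $M_*$ maximize $a_M$. Let $\eta(p)=p(1+\log(1/p))$, which increases on $[0,1]$ from $0$ to $1$. We claim that
$$\sum_{M\ne M_*}\eta(a_M)\le\omega:=4\rho^2e^{-\rho^2/2}<3 .\tag{8}$$

Discard the models with $a_M=0$, and write $a_M=\Phi(-x_M)$. The open $\rho$-neighborhoods of the sets $A_M$ are disjoint, so isoperimetry gives
$$\sum_M\Phi(\rho-x_M)\le1 .$$
For $M\ne M_*$ we have $x_{M_*}\le x_M$. Hence $2\Phi(\rho-x_M)\le1$, that is, $x_M\ge\rho$. Shifting the normal density shows that $\Phi(\rho-x)\ge e^{\rho x-\rho^2/2}\Phi(-x)$, and therefore
$$\sum_{M\ne M_*}a_M\,e^{\rho x_M-\rho^2/2}\le1 .$$
By (6), $\eta(a_M)\le4x_M^2a_M$ for $M\neq M_*$. The function $x^2e^{-\rho x}$ decreases on $[\rho,\infty)$ because $\rho^2\ge2$. Consequently
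$$\eta(a_M)\le\omega\,a_M\,e^{\rho x_M-\rho^2/2}\qquad(M\ne M_*),$$
and summing proves (8).

*Step 3: A test that rarely accepts distant alternatives.* Let $\varphi$ attain (1). For an integer $m_0\ge6$ define
$$G=\{x:\ S_{\sqrt m}\,\varphi(x)\ge1/2\ \text{ for all integers }m\ge m_0\}.$$
By concentration, $S_{\sqrt m}\varphi(Y)$ deviates from its mean by $1/4$ or more in a given direction with probability at most $e^{-\pi(m-1)/16}\le e^{-(m-1)/6}$. Under $\mu=0$ this mean is at least $3/4$, by (4). Summing over $m$ gives
$$P_0(Y\notin G)\le7e^{-(m_0-1)/6}.\tag{9}$$

Now let $b\perp V_0$ and $m\ge m_0$, and suppose $\bar N(b)^2>4mT$. By (4) and (1), the mean of $S_{\sqrt m}\varphi(Y)$ under $P_b$ is below $1/4$. Hence $P_b(Y\in G)\le e^{-(m-1)/6}$. Taking $m=\max\{m_0,\lfloor6h\rfloor+2\}$, we conclude that for $b\perp V_0$ and $h\ge0$,
$$P_b(Y\in G)\ge e^{-h}\quad\Longrightarrow\quad\bar N(b)^2\le4m_0T(1+h).\tag{10}$$

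From now on let $m_0=\lceil1+6\log(7/\sqrt\gamma)\rceil$ and $\psi=\varphi\mathbf 1_G$. Then $E_0\psi\ge1-\alpha-\sqrt\gamma$ by (9), and $m_0\le22\lambda^2$ by (6).

*Step 4: The estimator.* Let $U$ be uniform on $(0,1)$ and independent of $(Y,Z')$. Write $\Pi_M^\perp=I_k-\Pi_M$ and consider the disjoint events
$$E_M=\big\{Y\in A_M,\ \ U\le\psi(\Pi_M^\perp Y+\Pi_MZ')\big\}.$$
Set $\delta^*=\Pi_MY$ on $E_M$, and $\delta^*=Y$ if none of these events occurs.

The argument of $\psi$ is distributed as $N(b_M,I_k)$, where $b_M=\Pi_M^\perp\mu$ is orthogonal to $V_0$. If $\mu\in\tau\Theta_M$, then $b_M=0$, and (7) gives $P_\mu(E_M)\ge1-\alpha-2\sqrt\gamma$. This is the asserted oracle property.

For arbitrary $\mu$ put $p_M=P_\mu(E_M)$ and $h_M=\log(1/p_M)$, omitting the models with $p_M=0$. Then
$$p_M\le a_M,\qquad p_M\le E_{b_M}\varphi,\qquad p_M\le P_{b_M}(Y\in G).$$
Use (1) for the model $M_*$, and use (10) and (8) for the others. This yields
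$$J:=\sum_Mp_M\bar N(b_M)^2\le T+4m_0T\sum_{M\ne M_*}\eta(p_M)\le(1+\varepsilon)T .\tag{11}$$

*Step 5: Proof of (2).* We have $\delta^*-\mu=e-\sum_M\mathbf 1_{E_M}b_M$, where $e=\Pi_MZ$ on $E_M$ and $e=Z$ otherwise. By (11), the seminorm of the sum has $L^2$-norm at most $\sqrt J$.

It remains to bound $N(e)$. For an orthogonal projection $\Pi$, the function $N(\Pi Z)$ is $\ell_N$-Lipschitz in $Z$, and its mean is at most $EN(Z)$. By concentration, every event $E$ of probability $p$ satisfies
$$E\big[\mathbf 1_E\,(N(\Pi Z)-EN(Z))_+^2\big]\le\ell_N^2\int_0^\infty\min\{p,e^{-s/2}\}\,ds=2\ell_N^2\,\eta(p).$$
Sum this over the events $E_M$ and the complement of their union. By (8), the values of $\eta$ add up to at most $\omega+2<5$. Hence
$$(EN(e)^2)^{1/2}\le EN(Z)+\sqrt{10}\,\ell_N,$$
and (2) follows from Minkowski's inequality.

*Step 6: Proof of (3).* Let $N(x)^2=x'Wx$ with $W\neq0$, so that $\|W\|=\ell_N^2$. On $E_M$,
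$$N(\delta^*-\mu)^2-N(Z)^2=\ell_N^2\,Z'DZ-2b_M'W\Pi_MZ+N(b_M)^2,$$
where $D=\Pi_M\tilde W\Pi_M-\tilde W$ and $\tilde W=W/\ell_N^2$. The left side vanishes off the union of the $E_M$.

Put $t=\operatorname{tr}(\Pi_M^\perp\tilde W\Pi_M^\perp)$. Then $\|D\|\le1$ and $\operatorname{tr}D=-t$. Also,
$$\operatorname{tr}D^2\le2\operatorname{tr}(\Pi_M^\perp\tilde W^2\Pi_M^\perp)\le2t .$$
Since $-\log(1-x)\le x+x^2$ for $|x|\le1/2$, it follows that
$$\log Ee^{Z'DZ/4}\le\tfrac14\operatorname{tr}D+\tfrac18\operatorname{tr}D^2\le0 .$$

By Jensen's inequality, $E[\xi\mid E_M]\le\log Ee^{\xi}+h_M$ for any integrable $\xi$. Apply this to $Z'DZ/4$, and to the best multiple of $-b_M'W\Pi_MZ$, whose variance is at most $\ell_N^2N(b_M)^2$. We obtain
$$E[Z'DZ\mid E_M]\le4h_M,\qquad E[-b_M'W\Pi_MZ\mid E_M]\le\ell_NN(b_M)\sqrt{2h_M}.$$
Therefore
$$E_\mu N(\delta^*-\mu)^2-EN(Z)^2\le\sum_Mp_M\big(N(b_M)+2\ell_N\sqrt{h_M}\big)^2 .$$
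By (8), $\sum_Mp_Mh_M\le\omega+1<4$. Minkowski's inequality bounds the right side by $(\sqrt J+4\ell_N)^2$, and (11) completes the proof. $\blacksquare$

**Proof of Corollary 2.2:** The lower bound follows from $R\ge1$ and from part (a) with $\Delta=0$.

For the upper bound, note that $\lambda\to\infty$. Take $\tau^2=1+1/\lambda$, so that $\rho^2=\lambda$, $\tau\to1$ and $\varepsilon\to0$. Apply part (b) with $\alpha-2\sqrt\gamma$ in place of $\alpha$. It remains to show that $T(\alpha-2\sqrt\gamma)\le(1+o(1))T(\alpha)$.

Use Step 3 at level $\alpha$ with $m_0=\lceil1+6\log(14/\alpha)\rceil$. By (9), the test $\mathbf 1_G$ has level $\alpha/2$. By (10) and the inequality $(1+h)e^{-h}\le1$, we get $T(\alpha/2)\le4m_0T(\alpha)$. Mixing tests shows that $T$ is convex in $\alpha$. Hence
$$T(\alpha-2\sqrt\gamma)\le T(\alpha)+\frac{4\sqrt\gamma}{\alpha}\,T(\alpha/2)\le\Big(1+\frac{16m_0\sqrt\gamma}{\alpha}\Big)T(\alpha),$$
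and the last factor tends to one by assumption. $\blacksquare$

The proof uses only the model $Y\sim N(\mu,I_k)$. It therefore also covers rank-deficient designs, including those with more regressors than observations. In that case the loss must be a function of the error in $X\theta$, the dimension is the rank of $X$, and external randomization must be allowed if there are no residuals.

Least squares can also be replaced by any other benchmark. Suppose that $V_0=\{0\}$ and that risk is maximized only over a cone $\mathcal K$. Part (a) then holds with the supremum in (1) restricted to $\mathcal K$. For part (b), define $T_*$ by restricting that supremum to the cone $\mathcal K_*=\bigcup_M\Pi_M^\perp\mathcal K$. In Step 4, use an arbitrary estimator $\delta_0$ in place of $Y$ when no $E_M$ occurs. Steps 1–4 are unaffected. In Step 5, use that $N(\Pi_MZ)$ has Lipschitz constant at most $(EN(\Pi_MZ)^2)^{1/2}$. For $\mu\in\mathcal K$ this gives
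$$\big(E_\mu N(\delta^*-\mu)^2\big)^{1/2}\le\big(E_\mu N(\delta_0-\mu)^2\big)^{1/2}+5\max_M\big(EN(\Pi_MZ)^2\big)^{1/2}+\sqrt{(1+\varepsilon)T_*}.$$
The two testing problems coincide when $\mathcal K_*=\mathcal K$, as for $s$-sparse vectors in an orthogonal design.

## 3 Explicit Results for Particular Losses and for the SCAD Estimator

We now evaluate $T$. The hypotheses of Corollary 2.2 are in force, and $R^*$ stands for $R^*(\alpha,\tau\Theta)$. Let $c_{d,\alpha}$ be the upper $\alpha$-quantile of $\chi^2_d$. Writing $\chi_d^2(t)$ for a chi-square variable with noncentrality $t$, define
$$B_d(\alpha)=\sup_{t\ge0}\ t\,P\big(\chi^2_d(t)\le c_{d,\alpha}\big).$$
If $z_\alpha=\Phi^{-1}(1-\alpha)$, then
$$B_d(\alpha)\sim\sqrt{2d}\ \max_{x\ge0}x\,\Phi(z_\alpha-x)\qquad(\alpha\text{ fixed},\ d\to\infty),\tag{12}$$
$$B_d(\alpha)\sim c_{d,\alpha}-d\qquad(\alpha\to0,\text{ uniformly in }d).\tag{13}$$

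To verify these, put $q=c_{d,\alpha}-d$. The variable $\chi^2_d(t)$ has mean $d+t$ and variance $2d+4t$. For $t>q$, Chebyshev's inequality bounds the expression under the supremum by $t(2d+4t)/(t-q)^2$. In (12) this confines $t$ to values of order $\sqrt d$, where the central limit theorem applies. In (13) we have $q/\sqrt d\to\infty$. For fixed $\zeta\in(0,1)$, the bound is then $o(q)$ on $t\ge(1+\zeta)q$, while the probability tends to one at $t=(1-\zeta)q$. For fixed $d$, (13) gives $B_d(\alpha)\sim2\log(1/\alpha)$.

**Setup I: All linear contrasts.** Let $\mathcal L=\{x\mapsto|u'x|:\ |u|=1\}$. Then $R$ is the largest ratio, over all $\theta$ and all $c\ne0$, of the mean squared error of $c'\hat\theta$ to the variance of $c'\hat\theta_{LS}$. With $d=k-\dim V_0\ge1$,
$$T(\alpha)=B_d(\alpha).$$
The chi-square test based on $\Pi_0^\perp Y$ attains this value. Conversely, average $b$ over a sphere in $V_0^\perp$. The resulting likelihood ratio increases in $|\Pi_0^\perp Y|$, so no test does better, by the Neyman–Pearson lemma.

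Hence $R^*\sim B_d(\alpha)$ whenever $d\to\infty$ or $\alpha\to0$, for every design. For $\alpha=0.05$, (12) gives approximately $1.18\sqrt d$.

The same estimator controls all directions together. Here $\bar N$ is the Euclidean norm, so (3) applies to every orthogonal projection $W$. Let $v_1,\dots,v_k$ be the eigenvalues of the mean squared error matrix of $\delta^*$ at any $\mu$. Projecting on the eigenvectors with $v_i>1$ gives
$$\sum_i(v_i-1)_+\le(1+o(1))B_d(\alpha).$$
Thus the *total* excess over least squares need be no larger, to first order, than the excess that is unavoidable in a single direction.

Compare this with SCAD for all-subset selection in an orthonormal design, with $\alpha$ fixed and $k\to\infty$. For some threshold $t$, SCAD has $\delta_j=0$ exactly when $|Y_j|\le t$, and always $|\delta_j|\le|Y_j|$. The requirement $P_0(\delta=0)\ge1-\alpha$ forces $t^2\ge(2-o(1))\log k$. If every $\mu_j$ equals $t-\sqrt t$, then $E_\mu\delta_j=o(t)$. The contrast $k^{-1/2}\sum_j\mu_j$ is therefore estimated with squared bias at least $(2-o(1))k\log k$. The same argument applies to hard thresholding. The risk of these estimators exceeds what the oracle property requires by a factor of order at least $\sqrt k\log k$.

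**Setup II: Individual coefficients.** Take an orthonormal design, $V_0=\{0\}$ and $\mathcal L=\{x\mapsto|x_j|:\ j\le k\}$. For fixed $\alpha$ and $k\to\infty$,
$$R^*\sim T(\alpha)\sim2(1-\alpha)\log k .$$
Put $t=\sqrt{2\log k}$. For the upper bound on $T$, let $\varphi$ be a constant multiple of $\mathbf 1\{\max_j|Y_j|\le t\}$ with level $\alpha$. The constant tends to $1-\alpha$, and $\sup_{x\ge0}x^2\Phi(t-x)\sim t^2$.

For the lower bound, place a signal of size $a=(1-\zeta)t$ in a random coordinate, where $0<\zeta<1/2$. Under $P_0$, truncate the likelihood ratio $k^{-1}\sum_je^{aY_j-a^2/2}$ to the terms with $Y_j\le t$. This changes it with vanishing probability. The truncated ratio has mean $\Phi(t-a)\to1$ and variance at most $e^{-(t-a)^2}\to0$. Every level-$\alpha$ test therefore accepts this mixture with probability at least $1-\alpha-o(1)$.

**Setup III: Total squared error.** Let $V_0=\{0\}$, and consider the loss $|\hat\theta-\theta|^2$ divided by its least squares risk. This corresponds to $N(x)^2=x'Wx$ with $W=(X'X)^{-1}/\operatorname{tr}(X'X)^{-1}$. Put $L=\log(1/\alpha)$ and $F=(\operatorname{tr}W^2)^{1/2}$. Then, up to absolute constants,
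$$T(\alpha)\asymp F\sqrt L+\|W\|L .\tag{14}$$

For the upper bound, accept when $Y'WY\le\operatorname{tr}W+c$, where $c=2F\sqrt L+2\|W\|L$. This test has level $\alpha$ by Lemma 1 of Laurent and Massart (2000). If $t=b'Wb\ge2c$, Chebyshev's inequality gives $t\,E_b\varphi\le8F^2/t+16\|W\|$, which is at most a constant times $c$.

For the lower bound, let $w_i$ be the eigenvalues of $W$. In the eigenbasis, give $b$ the coordinates $\pm(w_i\sqrt L/F)^{1/2}$ with independent random signs. Then $b'Wb=F\sqrt L$. Under $P_0$ the likelihood ratio has second moment
$$\prod_i\cosh(w_i\sqrt L/F)\le e^{L/2}.$$
By the Cauchy–Schwarz inequality, a level-$\alpha$ test rejects this mixture with probability at most $\alpha^{1/4}<0.71$. The same bound holds for the single alternative with $|b|^2=L/2$ along the leading eigenvector. This proves (14).

For fixed $k$ the constant can be identified. Restricting $b$ to the leading eigenvector, and using the chi-square test, respectively, gives
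$$\|W\|B_1(\alpha)\le T(\alpha)\le\|W\|B_k(\alpha).$$
Suppose that $X'X/n\to Q>0$ and $\alpha\to0$. Then the least attainable value of $\sup_\theta E[n|\hat\theta-\theta|^2]$ is asymptotic to
$$2\,\lambda_{\max}(Q^{-1})\log(1/\alpha).$$
For normal errors, this is the exact rate and constant of the divergence found by Leeb and Pötscher (2008).

**Setup IV: A protected coefficient.** Let $\mathcal L$ consist of one contrast $|u'x|$ with $|u|=1$. It may represent the coefficient of a regressor that is never dropped, a case to which the argument of Leeb and Pötscher (2008) does not apply. Put $g=|\Pi_0^\perp u|^2$. This is the fraction of the least squares variance that is saved by using the smallest model.

Suppose $g>0$. For $b\perp V_0$ the loss depends only on the component of $b$ along $\Pi_0^\perp u$. The argument of Setup I in this one direction gives
$$T(\alpha)=g\,B_1(\alpha).$$
If $g$ is bounded away from zero and $\alpha\to0$, then $R^*\sim2g\log(1/\alpha)$. This value does not depend on the number of doubtful regressors. By Theorem 2.1(a), the maximal risk also diverges for every estimator of the contrast that is merely asymptotically equivalent to the oracle at $\theta=0$.

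## 4 Conclusion

The oracle property forces an estimator to test the smallest model, and the estimator must pay for the alternatives that this test misses. We have shown that, to first order, it need not pay for anything else. At a fixed level, the resulting inflation of risk is bounded for one contrast. It is of order $\log k$ for the coefficients of an orthogonal design and of order $\sqrt k$ for all contrasts. The warning of Leeb and Pötscher thus stays in force in high dimensions. For the worst contrast, however, most of the risk of thresholding estimators is avoidable.

The results have limits. They assume normal errors with known variance. When $T$ stays bounded away from zero and infinity, they determine the optimal risk only up to a constant factor. The optimal estimator is built from an arbitrary selection procedure and an optimal test, and we make no claim about its computational cost.
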